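\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\FRS}{F_{\rm RS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\title{Analog bipartite spin glasses with correlated patterns:\\
the Marchenko--Pastur law at finite size and down to zero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quenched free energy of the Gaussian bipartite spin glass is an expected log-determinant, and its replica symmetric value encodes the Marchenko--Pastur law. We study it when each of the $P$ patterns has its own arbitrary covariance matrix. First, by interpolation, we prove that for real Gaussian patterns the replica symmetric formula is a one-sided bound at every finite size. Then, using the Brascamp--Lieb inequality and real stable polynomials, we bound its error from the other side. The error lies between $cQ$ and $CD\log(eP/D)$, where $Q$ and $D$ are sums of squared Hilbert--Schmidt norms and of operator norms of the rescaled covariances. The constants do not depend on the dimensions, the covariances or the temperature, and both orders are attained. The formula is therefore asymptotically exact if and only if $D=o(P)$. Under this condition it also holds for all log-concave patterns. We deduce the Marchenko--Pastur law for the logarithmic potential up to the hard edge, and we determine exactly when Barvinok's estimator of the mixed discriminant has subexponential error.
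\end{abstract}

\noindent\textbf{Keywords:} spin glasses, random matrix theory, log-determinants, stable polynomials.

\section{Introduction}

Spin glasses and random matrices have shared their tools since Edwards and Jones \cite{EJ} wrote the characteristic polynomial of a random matrix through a Gaussian partition function. In this dictionary the spectral parameter is a temperature, and the limiting spectrum is read from a replica symmetric free energy. The replica and cavity methods have since been applied to many ensembles, see e.g.\ \cite{RPKT}. Agliari, Alemanno, Barra and Fachechi \cite{AABF} followed this route for the bipartite spin glass with Gaussian spins and i.i.d.\ Gaussian weights. Assuming that the overlaps self-average, they computed its free energy in the thermodynamic limit and extracted from it the Marchenko--Pastur law \cite{MP}.

In this paper we determine how accurate the replica symmetric formula is, with no assumption on the overlaps and for arbitrarily correlated weights within each pattern.

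To be explicit, let $\xi^1,\dots,\xi^P\in\R^N$ be independent centered Gaussian patterns with covariances $\Sigma_\mu$, and let $A$ be positive definite. We compare
\[
F=\E\log\det\Big(A+\sum_\mu\xi^\mu(\xi^\mu)^T\Big)
\quad\text{with}\quad
\FRS=\min_{t>0}\Big[\log\det\Big(A+\sum_\mu t_\mu\Sigma_\mu\Big)+\sum_\mu(t_\mu-1-\log t_\mu)\Big].
\]
The minimizer defines rescaled covariances $B_\mu$, see \eqref{eq:B}. Theorem~\ref{thm:main} states that, with absolute constants $c,C>0$,
\[
c\sum_\mu\Tr B_\mu^2\ \le\ \FRS-F\ \le\ C\,D\log\frac{eP}{D},\qquad D=\sum_\mu\|B_\mu\| .
\]
The covariances need not commute, be invertible or have bounded norm, the ratio $P/N$ is free, and $A$ may be arbitrarily small. Theorem~\ref{thm:univ} extends the resulting asymptotic formula to non-Gaussian patterns, including all log-concave ones.

Two lines of earlier work are closest to these results. At positive temperature, $\FRS$ is a known deterministic equivalent. Hachem, Loubaton and Najim \cite{HLN} proved its asymptotic validity for independent entries with a variance profile, and the fixed point equations for distinct covariances are analyzed in \cite{WCDS,MWY,Louart}. These works go through the resolvent, at a spectral parameter away from the spectrum. At zero temperature ($A=0$, $P=N$) the smallest singular values matter. For general covariances Barvinok \cite{Barvinok} located $F$ up to an error $O(N)$. Errors $o(N)$ were obtained for independent entries, that is for diagonal $\Sigma_\mu$, under density or connectivity assumptions \cite{FRZ,CV,RZ}. Recently Han and Song \cite{HS} proved the circular law for every doubly stochastic variance profile with vanishing largest entry, under a regularity condition on the entries. They treat spectral shifts, which we do not, but their covariances are again diagonal. The zero temperature value of the corresponding free model is a capacity, as shown by Mai and Speicher \cite{MS}. To our knowledge, the finite-size sign of $\FRS-F$, the temperature-uniform estimate for general covariances and the criterion $D=o(P)$ are new.

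Finally, a word on the origin of the methods. The one-sided bound is modeled on Guerra's bound for the Sherrington--Kirkpatrick model \cite{Guerra}. Lemma~\ref{lem:conc}(a) is Barvinok's argument \cite{Barvinok}. Lemma~\ref{lem:stable} is a variant of the inequality of Anari and Oveis Gharan \cite{AO}, proved by Gurvits' capacity induction \cite{Gur08}.

\section{The bipartite model with correlated patterns}

Fix $N,P\ge1$ and a real $N\times N$ matrix $A\succ0$. The patterns are $\xi^\mu=\Sigma_\mu^{1/2}\zeta^\mu$, where the $\Sigma_\mu\succeq0$ are non-zero and the $\zeta^\mu$ are independent centered vectors of $\R^N$ with identity covariance. We write $\gamma$ for the standard Gaussian measure and $W=\sum_\mu\xi^\mu(\xi^\mu)^T$ for the Hebbian matrix. The partition function is
\begin{equation}\label{eq:Z}
Z=\int_{\R^N}\frac{d\varphi}{(2\pi)^{N/2}}\,e^{-\varphi\cdot A\varphi/2}\int_{\R^P} d\gamma(z)\,
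\exp\Big(i\sum_\mu z_\mu\,\xi^\mu\cdot\varphi\Big)=\det(A+W)^{-1/2},
\end{equation}
and we normalize the quenched free energy as $F=-2\,\E\log Z=\E\log\det(A+W)$.

For Gaussian patterns with $\Sigma_\mu=\one/N$ and for $A=\beta^{-2}\one$, this is $\beta^N$ times the partition function of \cite{AABF} at coupling $i\beta$. An imaginary coupling is needed at finite size, because for real $\beta$ the integral diverges with positive probability. It places the spectral parameter at $-\beta^{-2}$, and zero temperature means $A\to0$.

By the Cauchy--Binet formula, if $X_k\succeq0$ then $\det(A+\sum_ks_kX_k)$ is a polynomial in $s$ with non-negative coefficients. Its logarithm is therefore convex in $(\log s_k)_k$. Put $\psi(t)=t-1-\log t$ and
\[
\FRS=\min_{t\in(0,\infty)^P}\Big[\log\det\Big(A+\sum_\mu t_\mu\Sigma_\mu\Big)+\sum_\mu\psi(t_\mu)\Big],
\qquad \Delta=\FRS-F .
\]
The bracket is strictly convex and coercive in $\log t$. Its minimizer $\tau$ is the unique positive solution of the self-consistency equations
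\begin{equation}\label{eq:sc}
\tau_\mu=\frac1{1+\Tr\Sigma_\mu H^{-1}},\qquad H=A+\sum_\mu\tau_\mu\Sigma_\mu .
\end{equation}
The rescaled covariances and the two parameters that control the error are
\begin{equation}\label{eq:B}
B_\mu=\tau_\mu H^{-1/2}\Sigma_\mu H^{-1/2},\qquad D=\sum_\mu\|B_\mu\|,\qquad Q=\sum_\mu\Tr B_\mu^2 .
\end{equation}
We have $\sum_\mu B_\mu\preceq\one$ and $b_\mu:=\Tr B_\mu=1-\tau_\mu\in(0,1)$. Hence
\begin{equation}\label{eq:DQ}
D^2/P\le Q\le D\le P .
\end{equation}

For non-Gaussian patterns we use two conditions on each $\zeta=\zeta^\mu$, with a constant $K\ge1$:
\begin{itemize}
\item[(H1)] $\Var(\zeta\cdot U\zeta)\le K\|U\|\Tr U$ for every $U\succeq0$;
\item[(H2)] $\E\big[(\log(\zeta\cdot e)^2)_-^2\big]\le K$ for every unit vector $e$, where $x_-=\max(-x,0)$.
\end{itemize}
Both are invariant under rotations of $\zeta$, and both hold for Gaussian vectors with an absolute $K$.

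Congruence by $H^{-1/2}$ shifts $F$ and $\FRS$ by the same constant and leaves $\tau$ and the $B_\mu$ unchanged. In the proofs we may therefore assume
\begin{equation}\label{eq:norm}
H=\one,\qquad \tau_\mu\Sigma_\mu=B_\mu,\qquad A=\one-\sum_\mu B_\mu,\qquad \FRS=\sum_\mu\psi(\tau_\mu).
\end{equation}

\section{Replica symmetric bounds on the quenched free energy}

\subsection{The interpolation bound}

We interpolate by replacing the deterministic terms $\tau_\mu\Sigma_\mu$ with the random terms $\xi^\mu(\xi^\mu)^T$, one at a time. The sign of each step comes from a scalar inequality. Below, $g$ is a standard Gaussian variable.

\begin{lemma}\label{lem:scalar}
There is $c_0>0$ such that, for every $x\ge0$, some positive function $\theta_x$ of $g$ satisfies $\E\theta_x=1$ and
\[
x\,\E[g^2\theta_x]-\E\log\theta_x\le\log(1+x)-c_0\Big(\frac x{1+x}\Big)^2 .
\]
\end{lemma}

\begin{proof}
Take $\theta_0=1$. For $x>0$ take $\theta_x=(m+xg^2)^{-1}$, where $m\in(0,1)$ is fixed by $\E\theta_x=1$. Then $x\E[g^2\theta_x]=1-m$, so the left side equals
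\[
h(x)=\max_{m'>0}\big[1-m'+\E\log(m'+xg^2)\big].
\]
We have $0\le h(x)\le x$ and $h'(x)=\E[g^2\theta_x]=(1-m)/x$.

Recall that $\E(z^2+g^2)^{-1}=\mathcal M(z)/z$ for $z>0$, where $\mathcal M(z)=e^{z^2/2}\int_z^\infty e^{-u^2/2}du$ is the Mills ratio. Birnbaum's inequality \cite{Birnbaum} states that $\mathcal M(z)>(\sqrt{z^2+4}-z)/2$. For $z^2=1/(x+x^2)$ its right side equals $xz$. Therefore
\[
\E\Big(\frac1{1+x}+xg^2\Big)^{-1}=\frac{\mathcal M(z)}{xz}>1 .
\]
This gives $m>1/(1+x)$, that is $h'(x)<1/(1+x)$. So $\log(1+x)-h(x)$ increases strictly from $0$.

It remains to check small $x$. Gaussian integration by parts and the Cauchy--Schwarz inequality give
\[
h'=1-2x\,\E[g^2\theta_x^2]\le1-2xh'^2 .
\]
Thus $h'\le2/(1+\sqrt{1+8x})=1-2x+O(x^2)$, and $\log(1+x)-h(x)\ge x^2/2-O(x^3)$.
\end{proof}

\begin{lemma}\label{lem:step}
If $M\succ0$, $\xi\sim\mathcal N(0,\Sigma)$ and $t>0$, then
\[
\E\log\det(M+\xi\xi^T)\le\log\det(M+t\Sigma)+\psi(t)-c_0\Tr\big[(t\Sigma(M+t\Sigma)^{-1})^2\big].
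\]
\end{lemma}

\begin{proof}
Let $x_i$ be the eigenvalues of $tM^{-1/2}\Sigma M^{-1/2}$. The ratio $\det(M+\xi\xi^T)/\det M$ has the law of $Y/t$, where $Y=t+\sum_ix_ig_i^2$ with independent standard Gaussians $g_i$. Put $\Theta=\prod_i\theta_{x_i}(g_i)$. From $\log Y\le\Theta Y-1-\log\Theta$ we get
\[
\E\log(Y/t)\le\psi(t)+\sum_i\big(x_i\E[g^2\theta_{x_i}]-\E\log\theta_{x_i}\big).
\]
Now apply Lemma~\ref{lem:scalar} to each term.
\end{proof}

\begin{proposition}\label{prop:lower}
For Gaussian patterns, $\Delta\ge c_0Q/(4+48c_0)$.
\end{proposition}

\begin{proof}
Assume \eqref{eq:norm}. For $S\subset\{1,\dots,P\}$ set
\[
M_S=A+\sum_{\mu\in S}\xi^\mu(\xi^\mu)^T+\sum_{\mu\notin S}B_\mu,\qquad
\Psi(S)=\E\log\det M_S+\sum_{\mu\notin S}\psi(\tau_\mu).
\]
The empty set gives $\FRS$ and the full set gives $F$. For $\mu\notin S$, Lemma~\ref{lem:step} gives
\begin{equation}\label{eq:incr}
\Psi(S)-\Psi(S\cup\{\mu\})\ge c_0\,\E\Tr(B_\mu M_S^{-1})^2\ge0 .
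\end{equation}
Hence $\Delta\ge0$, and $\Psi(S)\ge F$ reads $\E\log\det M_S\ge\sum_{\mu\in S}\psi(\tau_\mu)-\Delta$.

To bound the right side of \eqref{eq:incr} from below, put $X=\sum_{\mu\notin S}B_\mu^2$. Then $X\preceq\sum_{\mu\notin S}B_\mu\preceq M_S$. Applying Lemma~\ref{lem:step} to each pattern in $M_S-X/4$,
\[
\E\log\det(M_S-X/4)\le\log\det(\one-X/4)+\sum_{\mu\in S}\psi(\tau_\mu).
\]
Subtracting the previous bound gives $\E\log\det(\one-XM_S^{-1}/4)\le\Delta-\Tr X/4$. The eigenvalues of $XM_S^{-1}$ lie in $[0,1]$, where $\log(1-y/4)\ge-y/3$. So
\[
\E\Tr XM_S^{-1}\ge\tfrac34\Tr X-3\Delta .
\]
For symmetric $G$, expanding $\Tr(B_\mu^{1/2}GB_\mu^{1/2}-B_\mu)^2\ge0$ shows that $\Tr(B_\mu G)^2\ge2\Tr B_\mu^2G-\Tr B_\mu^2$. Therefore
\begin{equation}\label{eq:cav}
\sum_{\mu\notin S}\E\Tr(B_\mu M_S^{-1})^2\ge\frac12\sum_{\mu\notin S}\Tr B_\mu^2-6\Delta .
\end{equation}
Now insert the patterns in uniformly random order. By \eqref{eq:incr} and \eqref{eq:cav}, the step from $|S|=k$ to $|S|=k+1$ lowers $\Psi$ on average by at least
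\[
c_0\Big(\frac Q{2P}-\frac{6\Delta}{P-k}\Big).
\]
Sum over $0\le k\le P/2$ and drop the other steps, which are non-negative. This gives $\Delta\ge c_0(Q/4-12\Delta)$.
\end{proof}

\subsection{The annealed route}

The opposite bound starts from a single replica. At zero temperature $\E Z$ can be infinite, so we introduce a deformed model. For $y,t\in[0,\infty)^P$ let
\begin{equation}\label{eq:R}
R(y,t)=\prod_\mu(1+y_\mu)\;\det\Big(A+\sum_\mu\frac{\xi^\mu(\xi^\mu)^T}{1+y_\mu}+\sum_\mu t_\mu\Sigma_\mu\Big).
\end{equation}
Thus $R(0,0)=\det(A+W)$. We will see that $y_\mu$ is a fugacity for deleting pattern $\mu$, while $t_\mu$ stiffens the prior. For $L\ge1$ and $v\in\R^P$ define
\[
f_L(v)=\E\log R(y,t)\qquad\text{at}\quad y_\mu=e^{-L-v_\mu},\quad t_\mu=e^{-L+v_\mu}.
\]

We use the geometric Brascamp--Lieb inequality \cite{Ball,Barthe} in Gaussian form. If $\Pi_k$ are orthogonal projections, $w_k\ge0$ and $\sum_kw_k\Pi_k\preceq\one$, then for all measurable $h_k>0$
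\begin{equation}\label{eq:BL}
\int\prod_kh_k(\Pi_k\varphi)^{w_k}\,d\gamma(\varphi)\le\prod_k\Big(\int h_k(\Pi_k\varphi)\,d\gamma(\varphi)\Big)^{w_k}.
\end{equation}
It is usually stated for $\sum_kw_k\Pi_k=\one$. The form above follows by adding rank-one projections with $h_k=1$.

\begin{proposition}\label{prop:BL}
For Gaussian patterns:
\begin{itemize}
\item[(i)] $\Delta\le2\sum_\mu\|B_\mu\|\log(1/\tau_\mu)$;
\item[(ii)] $f_L(v)\ge\FRS-D\log(P/D)-2D\log(L+2)$ for all $L\ge1$ and all $v\in\R^P$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume \eqref{eq:norm}. By Jensen's inequality, $\E\log R\ge-2\log\E R^{-1/2}$. Write $R^{-1/2}$ as a Gaussian integral over $\varphi$ and average over the patterns, using $\E e^{-s(\xi^\mu\cdot\varphi)^2/2}=(1+s\,\varphi\cdot\Sigma_\mu\varphi)^{-1/2}$. With $q_\mu=\varphi\cdot B_\mu\varphi$, this gives
\begin{equation}\label{eq:ann}
e^{\FRS/2}\,\E R^{-1/2}=\int d\gamma(\varphi)\exp\Big(\frac12\sum_\mu\Phi_\mu(q_\mu)\Big),
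\end{equation}
where
\[
\Phi_\mu(q)=q-b_\mu-\log(\tau_\mu'+q)-t_\mu'q,\qquad\tau_\mu'=\tau_\mu(1+y_\mu),\qquad t_\mu'=t_\mu/\tau_\mu .
\]

Order the eigenvalues of $B_\mu$ decreasingly and append a zero. Let $\Pi_{\mu,r}$ project on the first $r$ eigenvectors, and let $w_{\mu,r}$ be the $r$-th eigenvalue minus the next one. Then
\begin{equation}\label{eq:layers}
B_\mu=\sum_rw_{\mu,r}\Pi_{\mu,r},\qquad\sum_rw_{\mu,r}=\|B_\mu\|,\qquad\sum_rr\,w_{\mu,r}=b_\mu .
\end{equation}
Since $\Phi_\mu$ is convex,
\[
\Phi_\mu(q_\mu)\le\sum_r\frac{r\,w_{\mu,r}}{b_\mu}\,\Phi_\mu\Big(\frac{b_\mu|\Pi_{\mu,r}\varphi|^2}r\Big).
\]
Because $\sum_{\mu,r}w_{\mu,r}\Pi_{\mu,r}\preceq\one$, we can apply \eqref{eq:BL} to \eqref{eq:ann}. We obtain
\begin{equation}\label{eq:afterBL}
\FRS-\E\log R\le2\sum_{\mu,r}w_{\mu,r}\log I_{\mu,r},
\end{equation}
where, dropping the index $\mu$ and putting $n=r/2$,
\[
I_{r}=\E\exp\Big(\frac nb\,\Phi(b\chi_r^2/r)\Big)
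=\frac{n^ne^{-n}}{\Gamma(n)}\int_0^\infty\frac{u^n\,e^{-nt'u}}{(\tau'+bu)^{n/b}}\,\frac{du}u .
\]

(i) For $y=t=0$ this is a Beta integral. With $\sigma(x)=\log\Gamma(x)-x\log x+x$ it equals $I_r=\exp[\sigma(\tau n/b)-\sigma(n/b)]$. The standard bound $-\sigma'(x)\le1/x$ gives $\log I_r\le\log(1/\tau)$. Insert this in \eqref{eq:afterBL}.

(ii) Now $\tau'\ge\tau$ and $\tau't'\ge yt=e^{-2L}$. Since $\tau+b=1$, we have $\tau'+bu\ge u^b$. Since $\tau\log(1/\tau)\le b$, we also have
\[
(\tau'+bu)^{-1/b}\le\tau'^{-1}\tau^{-\tau/b}\le e/\tau' .
\]
Hence $u^n(\tau'+bu)^{-n/b}\le\min\{1,(eu/\tau')^n\}$. Splitting at $u=\tau'/e$ and using $n\ge1/2$, the integral is at most
\[
\frac1n+\int_{e^{-2L}/(2e)}^\infty e^{-x}\frac{dx}x\le2L+4 .
\]
By Stirling's bound the prefactor is at most $\sqrt{n/2\pi}\le\sqrt r/2$. So $I_r\le\sqrt r\,(L+2)$. Finally, \eqref{eq:layers} and the concavity of the logarithm give $\sum_{\mu,r}w_{\mu,r}\log r\le D\log(P/D)$.
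\end{proof}

Bound (i) degenerates when some $\tau_\mu$ tends to zero. Bound (ii) does not, it holds for every $v$, and it grows only logarithmically in $L$.

\subsection{Removing the deformation}

We now show that $\min_vf_L(v)$ exceeds $F$ by at most $O(P/\sqrt L)$. In this subsection the patterns only need to satisfy (H2), and $C_K$ denotes constants that depend only on $K$.

The determinant in \eqref{eq:R} is affine in the weight of each pattern. Therefore
\begin{equation}\label{eq:expand}
R(y,t)=\sum_{J\subset\{1,\dots,P\}}y^J\det\Big(A+\sum_{\mu\notin J}\xi^\mu(\xi^\mu)^T+\sum_\mu t_\mu\Sigma_\mu\Big)
=:\sum_{J,\kappa}a_{J,\kappa}\,y^Jt^\kappa ,
\end{equation}
where $y^J=\prod_{\mu\in J}y_\mu$ and $\kappa$ is a multi-index. Call a polynomial in the patterns \emph{admissible} if, as a function of each $\xi^\mu$, it has the form $a+\xi^\mu\cdot U\xi^\mu$ with $a\ge0$ and $U\succeq0$. By Cauchy--Binet each $a_{J,\kappa}$ is admissible. We discard the terms with $\E a_{J,\kappa}=0$, which vanish almost surely.

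\begin{lemma}\label{lem:conc}
Let $Y$ be admissible with $\E Y>0$, and let $\E_J$ denote the average over the patterns in $J$. Put $K_1=K/2+e^{\sqrt K}$. Then $\log Y$ is integrable, and
\begin{itemize}
\item[(a)] $\E\log\E_JY\le\E\log Y+\sqrt K\,|J|$;
\item[(b)] $\E Y^\lambda\le\exp(\lambda\,\E\log Y+K_1\lambda^2P)$ for $0\le\lambda\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
First consider a single pattern. Then $Y/\E Y$ is a convex combination of $1$ and of variables $(\zeta\cdot e_i)^2$ with unit vectors $e_i$. The function $u\mapsto(\log u)_-^2$ is convex, so (H2) gives $\E(\log(Y/\E Y))_-^2\le K$. In particular $\log\E Y\le\E\log Y+\sqrt K$. Partial averages of admissible polynomials are admissible, so iteration gives (a) and the integrability.

Still for one pattern, $X=\log Y-\E\log Y$ satisfies $X\ge\log(Y/\E Y)$. Hence $\E X_-^2\le K$, and also $\E e^X\le e^{\sqrt K}$. The inequality $e^{\lambda X}\le1+\lambda X+\lambda^2(X_-^2/2+e^X)$ gives $\E e^{\lambda X}\le e^{K_1\lambda^2}$. For $P$ patterns, each Doob martingale difference of $\log Y$ is a conditional average of such variables $X$. By Jensen's inequality it obeys the same bound conditionally on the past, and (b) follows.
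\end{proof}

A real polynomial is \emph{stable} if it does not vanish when all its variables lie in the open upper half-plane. We use three standard facts \cite{Wagner,MSS}.
\begin{itemize}
\item $\det(A+\sum_ks_kX_k)$ is stable when $X_k\succeq0$.
\item Identifying two variables, fixing a variable at a real value and applying $1+\partial_{s_k}$ each preserve stability, unless the result is zero.
\item If $p$ is stable with non-negative coefficients and $p(0)>0$, then $\partial_{s_j}\log p$ is non-increasing in every variable on the non-negative orthant \cite[Lemma 5.7]{MSS}.
\end{itemize}

\begin{lemma}\label{lem:stable}
Let $T(\omega)=\sum_J\omega^{|J|}a_{J,1_J}$, where $1_J$ is the indicator of $J$. For every realization of the patterns, every $\omega>0$ and every $\rho\in(0,1]^P$,
\[
T(\omega)\ge\prod_\mu\Big(\frac{\omega\rho_\mu}e\Big)^{\rho_\mu}\;\inf_{y,t>0}\frac{R(y,t)}{\prod_\mu(y_\mu t_\mu)^{\rho_\mu}} .
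\]
\end{lemma}

\begin{proof}
Start from $p(s,t)=\det(A+\sum_\mu s_\mu\xi^\mu(\xi^\mu)^T+\omega\sum_\mu t_\mu\Sigma_\mu)$. Eliminate the pairs $(s_\mu,t_\mu)$ successively by
\[
p\longmapsto(1+\partial_{s_\mu}+\partial_{t_\mu})\,p\,\big|_{s_\mu=t_\mu=0}.
\]
This operation identifies $s_\mu$ with $t_\mu$, applies $1+\partial$, and sets the variable to zero. Each intermediate polynomial is therefore stable. It also has non-negative coefficients and a positive constant term, and it is affine in each remaining $s_\nu$. The final value is $T(\omega)$.

Consider one step, with the other variables fixed at positive values and the index $\mu$ dropped. Put $U(t)=p(1,t)$ and $V(t)=p(0,t)$. The step returns $U(0)+V'(0)$, while $(1+y)\,p(\frac1{1+y},t)=U(t)+yV(t)$.

Take any $\ell>V'(0)/V(0)$. The roots of $V$ are real and negative, so $V(t)\le V(0)e^{\ell t}$ for $t\ge0$. By the third fact $U/V$ is non-increasing, so $U(t)\le U(0)e^{\ell t}$ too. Choose $y=\ell$ and $t=\rho/\ell$, and let $\ell\downarrow V'(0)/V(0)$. This gives
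\[
\inf_{y,t>0}\frac{U(t)+yV(t)}{(yt)^\rho}\le\Big(\frac e\rho\Big)^\rho\big(U(0)+V'(0)\big).
\]
Induction over the pairs yields $T(\omega)\ge\prod_\mu(\rho_\mu/e)^{\rho_\mu}\inf R(y,\omega t)/\prod_\mu(y_\mu t_\mu)^{\rho_\mu}$. Rescaling $t$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:remove}
Under {\rm(H2)}, $f_L$ attains its minimum, and $\min_vf_L(v)\le F+C_KP/\sqrt L$ for all $L\ge1$.
\end{proposition}

\begin{proof}
Put $\lambda=L^{-1/2}$ and $\hat a_{J,\kappa}=\E\log a_{J,\kappa}$. We use Jensen's inequality, the subadditivity of $x\mapsto x^\lambda$ and Lemma~\ref{lem:conc}(b). With $y,t$ as in the definition of $f_L$, they give
\begin{equation}\label{eq:Lambda}
f_L(v)\le\frac1\lambda\log\E R^\lambda\le\Lambda(v)+K_1\lambda P,\qquad
\Lambda(v)=\frac1\lambda\log\sum_{J,\kappa}\big(e^{\hat a_{J,\kappa}}y^Jt^\kappa\big)^\lambda .
\end{equation}
For each $\mu$, the monomials $y_\mu$ and $t_\mu$ appear in \eqref{eq:expand} with positive coefficients. So both $f_L$ and $\Lambda$ are coercive.

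At a minimizer of $\Lambda$, let $\pi$ be the probability on pairs $(J,\kappa)$ proportional to the terms of the sum in \eqref{eq:Lambda}. Note that $\pi$ is deterministic. Stationarity says that
\[
\pi(\mu\in J)=\E_\pi\kappa_\mu=:\rho_\mu\in(0,1].
\]
The terms in $v$ then cancel, and
\begin{equation}\label{eq:minL}
\min\Lambda=\E_\pi\hat a_{J,\kappa}-2L\sum_\mu\rho_\mu+\frac1\lambda\mathrm{Ent}(\pi),
\qquad\mathrm{Ent}(\pi)\le2\sum_\mu\rho_\mu\log\frac{e^2}{\rho_\mu}.
\end{equation}
Here $\mathrm{Ent}$ is the Shannon entropy. The bound follows from subadditivity: a Bernoulli variable of mean $\rho$ has entropy at most $\rho\log(e/\rho)$, and a non-negative integer variable of mean $\rho\le1$ has entropy at most $(1+\rho)\log(1+\rho)-\rho\log\rho\le\rho\log(e^2/\rho)$.

For every realization and all $y,t>0$, the AM--GM inequality gives
\[
R(y,t)\ge\exp(\E_\pi\log a_{J,\kappa})\prod_\mu(y_\mu t_\mu)^{\rho_\mu}.
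\]
Apply Lemma~\ref{lem:stable} with $\omega=e^{-L}$ and average over the patterns:
\begin{equation}\label{eq:pihat}
\E_\pi\hat a_{J,\kappa}\le\E\log T(e^{-L})+\sum_\mu\rho_\mu\Big(L+\log\frac e{\rho_\mu}\Big).
\end{equation}

It remains to compare $T$ with $\det(A+W)$. Iterating the identity $\E\det(M+\xi\xi^T)=(1+\partial_t)\det(M+t\Sigma)|_{t=0}$ shows that $a_{J,1_J}\le\E_J\det(A+W)$. So $\hat a_{J,1_J}\le F+\sqrt K|J|$ by Lemma~\ref{lem:conc}(a). Arguing as in \eqref{eq:Lambda} and summing over $J$,
\begin{equation}\label{eq:T}
\E\log T(e^{-L})\le F+K_1\lambda P+\frac P\lambda\,e^{\lambda(\sqrt K-L)} .
\end{equation}
Combine \eqref{eq:Lambda}--\eqref{eq:T}. The terms that contain $\rho_\mu$ add up to at most
\[
\frac3\lambda\,\rho_\mu\log\frac{e^2}{\rho_\mu}-L\rho_\mu\le\frac3\lambda\,e^{1-\lambda L/3}.
\]
Hence $\min f_L\le F+P\big(2K_1L^{-1/2}+\sqrt L\,e^{\sqrt K-\sqrt L}+3\sqrt L\,e^{1-\sqrt L/3}\big)$.
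\end{proof}

\subsection{The size of the replica symmetric error}

The three propositions combine into our main result.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all $N$, $P$, $A\succ0$ and all Gaussian patterns,
\begin{equation}\label{eq:main}
c\,Q\ \le\ \FRS-F\ \le\ \min\Big\{C\,D\log\frac{eP}D,\ \ 2\sum_\mu\|B_\mu\|\log\frac1{\tau_\mu}\Big\}.
\end{equation}
In particular, along any sequence of models, $\FRS-F=o(P)$ if and only if $D=o(P)$.
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{prop:lower}, and the second upper bound is Proposition~\ref{prop:BL}(i). Propositions~\ref{prop:BL}(ii) and~\ref{prop:remove} give, for every $L\ge1$,
\[
\Delta\le D\log(P/D)+2D\log(L+2)+CP/\sqrt L .
\]
Take $L=(P/D)^2$ to get the first upper bound. The last statement follows from \eqref{eq:DQ}.
\end{proof}

\section{Correlated patterns and the Marchenko--Pastur law}

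A limit law in random matrix theory is expected to survive changes in the distribution of the entries. We first show that this holds for the replica symmetric formula, uniformly in the temperature. We then specialize to the Marchenko--Pastur law
\[
d\nu_\alpha(x)=(1-\alpha)_+\,\delta_0+\frac{\sqrt{(\gamma_+-x)(x-\gamma_-)}}{2\pi x}\,1_{[\gamma_-,\gamma_+]}(x)\,dx,
\qquad\gamma_\pm=(1\pm\sqrt\alpha)^2 .
\]
Its Stieltjes transform $m(\eta)=\int(\eta+x)^{-1}d\nu_\alpha(x)$, for $\eta>0$, is the positive solution of $1/m=\eta+\alpha/(1+m)$.

\subsection{Universality in the pattern distribution}

Every isotropic log-concave vector satisfies (H1) and (H2) with an absolute $K$. For (H2), its one-dimensional marginals have densities bounded by $1$. For (H1), the thin-shell theorem of Klartag and Lehec \cite{KL} gives $\Var|\Pi\zeta|^2\le Cr$ for every projection $\Pi$ of rank $r$. Decompose $U=\sum_rw_r\Pi_r$ as in \eqref{eq:layers}. The standard deviation of $\zeta\cdot U\zeta$ is then at most $\sqrt C\sum_rw_r\sqrt r\le(C\|U\|\Tr U)^{1/2}$.

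\begin{theorem}\label{thm:univ}
For all patterns, with no further condition,
\begin{equation}\label{eq:annup}
F\le\log\E\det(A+W)\le\FRS+2\sqrt{PD}.
\end{equation}
Under {\rm(H1)} and {\rm(H2)} there is $C_K$ such that, whenever $P/D\ge C_K$,
\[
|\FRS-F|\le\frac{C_KP}{\sqrt{\log\log(P/D)}} .
\]
\end{theorem}

\begin{proof}
Assume \eqref{eq:norm}.

\emph{Upper bound.} Let $\vartheta=\sqrt{D/P}\le1$ and $A_\vartheta=A+\vartheta\sum_\mu B_\mu$, so that $A_\vartheta\succeq\vartheta\one$. If $M\succeq\vartheta\one$, the eigenvalues $x_i$ of $M^{-1/2}B_\mu M^{-1/2}$ are at most $\delta=\|B_\mu\|/\vartheta$. The tangent to the logarithm at $1+\delta$ gives
\[
\log\Big(\tau_\mu+\sum_ix_i\Big)\le\log(1+\delta)+\tau_\mu-1+\sum_i\frac{x_i}{1+\delta}
\le\delta+\tau_\mu-1+\sum_i\log(1+x_i).
\]
This means that $\E\det(M+\xi^\mu(\xi^\mu)^T)\le e^{\psi(\tau_\mu)+\delta}\det(M+B_\mu)$. Using it for each pattern,
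\[
\E\det(A+W)\le\E\det(A_\vartheta+W)\le e^{\FRS+D/\vartheta}\det\Big(\one+\vartheta\sum_\mu B_\mu\Big)\le e^{\FRS+D/\vartheta+\vartheta P}.
\]
This proves \eqref{eq:annup}.

\emph{Comparison with Gaussian patterns.} Put $s=\log(P/D)$, $\varepsilon=s^{-1/6}$ and $L=\log(1/\varepsilon)$. We may assume that $s$ is large in terms of $K$. Let $v^*$ minimize $f_L$, let $y,t$ be the corresponding fields, and set
\[
A_*=A+\sum_\mu t_\mu\Sigma_\mu,\qquad k_\mu=t_\mu\|\Sigma_\mu^{1/2}A_*^{-1}\Sigma_\mu^{1/2}\|,\qquad k=\sum_\mu k_\mu .
\]
Note that $(1+y_\mu)^{-1}\le t_\mu/\varepsilon^2$.

Given the other patterns, $R(y,t)$ is proportional to $Y=1+\zeta^\mu\cdot U\zeta^\mu$, where $U\succeq0$ and $\|U\|\le k_\mu/\varepsilon^2$. From $\psi(u)\le(u-1)^2/u$, the bound $Y\ge1$ and (H1), we get
\[
0\le\log\E Y-\E\log Y=\E\,\psi(Y/\E Y)\le\frac{\Var Y}{\E Y}\le\frac{Kk_\mu}{\varepsilon^2}.
\]
The mean $\E Y$ depends only on the covariance. So replacing $\xi^\mu$ by a Gaussian pattern raises $\E\log R$ by at most $Kk_\mu/\varepsilon^2$. Replace all the patterns in turn and use Proposition~\ref{prop:BL}(ii):
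\begin{equation}\label{eq:lind}
f_L(v^*)\ge\FRS-E-Kk/\varepsilon^2,\qquad E=Ds+2D\log(L+2).
\end{equation}

\emph{Bound on $k$.} Let $e_\mu$ be a top unit eigenvector of $\Sigma_\mu^{1/2}A_*^{-1}\Sigma_\mu^{1/2}$, and put $u_\mu=\Sigma_\mu^{1/2}e_\mu$. Define $f(v,x)$ like $f_L(v)$, with the deterministic term $t_\mu\Sigma_\mu$ in \eqref{eq:R} replaced by
\[
t_\mu(\Sigma_\mu-u_\mu u_\mu^T)+t_\mu e^xu_\mu u_\mu^T .
\]
Since $u_\mu u_\mu^T\preceq\Sigma_\mu$, Cauchy--Binet shows that $f$ is jointly convex in $(v,x)$. At $(v^*,0)$ its gradient in $v$ vanishes. By the operator convexity of the inverse,
\[
\partial_xf(v^*,0)\ge\sum_\mu t_\mu\,u_\mu\cdot\Big(A_*+\sum_\nu\frac{\Sigma_\nu}{1+y_\nu}\Big)^{-1}u_\mu\ge\frac k{1+\varepsilon^{-2}}\ge\frac{\varepsilon^2k}2 .
\]
Hence $f(v,s)\ge f_L(v^*)+s\varepsilon^2k/2$ for every $v$.

Take $v_\mu=\log\tau_\mu$, for which the fields are $\varepsilon/\tau_\mu$ and $\varepsilon\tau_\mu$. Jensen's inequality gives
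\[
f(v,s)\le\sum_\mu\log\frac2{\tau_\mu}+\log\det\Big(\one+\frac1\varepsilon\sum_\mu B_\mu+e^s\sum_\mu\tau_\mu u_\mu u_\mu^T\Big).
\]
The first sum is at most $\FRS+2P$. As $\tau_\mu|u_\mu|^2\le\|B_\mu\|$, the second term is at most $P/\varepsilon+e^sD=P/\varepsilon+P$. So $f(v,s)\le\FRS+4P/\varepsilon$, and \eqref{eq:lind} yields
\[
\Big(\frac{s\varepsilon^2}2-\frac K{\varepsilon^2}\Big)k\le\frac{4P}\varepsilon+E .
\]
For large $s$ we have $s\varepsilon^4=s^{1/3}\ge4K$ and $E\le Ps^{-1/6}$. It follows that $Kk/\varepsilon^2\le20KPs^{-1/6}$. Proposition~\ref{prop:remove} and \eqref{eq:lind} now give
\[
F\ge\FRS-(1+20K)Ps^{-1/6}-C_KP/\sqrt L,\qquad L=\tfrac16\log s .
\]
Together with \eqref{eq:annup}, this proves the theorem.
\end{proof}

\subsection{From the free energy to the spectrum}

Suppose that the patterns are isotropic on average:
\begin{equation}\label{eq:iso}
\Tr\Sigma_\mu=1,\qquad\sum_\mu\Sigma_\mu=\alpha\one,\qquad\alpha=P/N,\qquad d:=\sum_\mu\|\Sigma_\mu\| .
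\end{equation}
Take $A=\eta\one$. Then \eqref{eq:sc} is solved by $\tau_\mu=\tau=1/(1+m(\eta))$, with $H=\one/m(\eta)$ and $B_\mu=(1-\tau)\Sigma_\mu$. In particular $D\le d$. Moreover $\partial_\eta\FRS=\Tr H^{-1}=Nm(\eta)$, and $\FRS-N\log\eta\to0$ as $\eta\to\infty$. Thus, at every finite size,
\[
\FRS=N\int\log(\eta+x)\,d\nu_\alpha(x).
\]

\begin{corollary}\label{cor:MP}
Assume \eqref{eq:iso}. Let $\eta>0$, or $\eta\ge0$ if $\alpha\ge1$, with $\tau=1-1/\alpha$ at $\eta=0$.
\begin{itemize}
\item[(i)] For Gaussian patterns,
\[
c\,(1-\tau)^2\sum_\mu\Tr\Sigma_\mu^2\le N\int\log(\eta+x)\,d\nu_\alpha(x)-\E\log\det(\eta+W)\le C\,d\log\frac{eP}d .
\]
\item[(ii)] Let $N\to\infty$ with $\alpha$ fixed and $d=o(N)$, and assume {\rm(H1)} and {\rm(H2)} with $K$ fixed. Then
\[
\sup_\eta\ \E\Big|\frac1N\log\det(\eta+W)-\int\log(\eta+x)\,d\nu_\alpha(x)\Big|\longrightarrow0,
\]
and the spectral distribution of $W$ converges weakly to $\nu_\alpha$ in probability.
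\end{itemize}
\end{corollary}

\begin{proof}
For $\eta>0$, (i) is Theorem~\ref{thm:main}, because $x\log(eP/x)$ increases on $(0,P]$. In (ii) the means converge uniformly by Theorem~\ref{thm:univ}. Both statements pass to $\eta=0$ by monotone convergence. Lemma~\ref{lem:conc}(b) with $\lambda=P^{-1/2}$ gives
\begin{equation}\label{eq:fluct}
\E\big|\log\det(\eta+W)-\E\log\det(\eta+W)\big|\le C_K\sqrt P .
\end{equation}
Finally, $\log\det(\eta+W)$ is concave in $\eta$, so its normalized derivative converges in probability to $m(\eta)$ for each $\eta>0$. This is convergence of the Stieltjes transforms on the negative axis, which implies weak convergence.
\end{proof}

The model of \cite{AABF} has $d=\alpha$. Its replica symmetric free energy is therefore correct to $O(\log N)$ before division by $N$, at all temperatures simultaneously.

The case $\alpha=1$, $\eta=0$ has an algorithmic meaning. Condition \eqref{eq:iso} then says that $(\Sigma_1,\dots,\Sigma_N)$ is a doubly stochastic tuple. Every positive definite tuple can be scaled to this form \cite{GS}. Its mixed discriminant is
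\[
\mathcal D=\partial_{t_1}\cdots\partial_{t_N}\det\Big(\sum_\mu t_\mu\Sigma_\mu\Big)=\E\det W .
\]
Barvinok \cite{Barvinok} proposed one sample of $\det W$, with Gaussian patterns, as an estimator of $\mathcal D$. He proved that it is accurate within a factor $e^{O(N)}$ with high probability.

\begin{corollary}\label{cor:disc}
Along any sequence of doubly stochastic tuples with $N\to\infty$, Barvinok's estimator satisfies $N^{-1}\log(\det W/\mathcal D)\to0$ in probability if and only if $\sum_\mu\|\Sigma_\mu\|=o(N)$.
\end{corollary}

\begin{proof}
Gurvits \cite{Gur06} proved that $\mathcal D\ge N!/N^N\ge e^{-N}$. Since $\int\log x\,d\nu_1=-1$, letting $\eta\to0$ in \eqref{eq:annup} gives $\log\mathcal D\le-N+2\sqrt{Nd}$. By Corollary~\ref{cor:MP}(i),
\[
-N-Cd\log(eN/d)\le\E\log\det W\le-N-cd^2/N .
\]
Both implications now follow from \eqref{eq:fluct}.
\end{proof}

\subsection{Comparison with solvable cases}

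Neither side of \eqref{eq:main} can be improved in order as a function of its parameters.

For the upper bound, take $P=N$ and split the coordinates into blocks of size $r$. Assign $r$ patterns to each block, with covariance $1/r$ times the projection on it. As $\eta\to0$ we have $D\to N/r$. By the Bartlett decomposition and $\E\log\chi_k^2=\log k-1/k+O(k^{-2})$, each block contributes
\[
\sum_{k=1}^r\E\log\chi_k^2-r\log r=-r-\tfrac12\log r+O(1)
\]
to $F$, against $-r$ to $\FRS$. Hence $\Delta=\frac12D\,(\log(P/D)+O(1))$.

For the lower bound, suppose that every $B_\mu$ is a multiple of a projection and that $\tau_\mu\ge1/2$. Then $\|B_\mu\|\log(1/\tau_\mu)\le2\|B_\mu\|b_\mu=2\Tr B_\mu^2$, so $cQ\le\Delta\le4Q$.

The sign of $\Delta$ is not universal. For $N=P=1$, unit variance and $A\to0$, we have $\FRS\to-1$. A centered uniform pattern gives $F\to\log3-2>-1$.

\section{Conclusions}

For real Gaussian patterns with arbitrary covariances, the replica symmetric formula of the analog bipartite spin glass bounds the expected log-determinant at every finite size. Its error is controlled from both sides, with constants that survive the zero temperature limit. The formula is exact to leading order precisely when the rescaled covariances have small operator norm on average, and under that condition it holds for all log-concave patterns. The Marchenko--Pastur law then follows in a form that includes the logarithmic singularity at the hard edge.

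Some questions remain open. We have not identified the exact order of $\Delta$ for each individual family of covariances, only its position between $Q$ and $D\log(eP/D)$. The rate in Theorem~\ref{thm:univ} is very slow, and we do not expect it to be optimal. Patterns with non-zero means, which would give access to non-Hermitian spectra, are not covered.

\end{document}
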